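\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{A Lineshape Criterion for Time-reversal Violation in Angle Resolved
Photoemission with Unknown Final States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conditions under which polarized ARPES can establish time-reversal
violation are derived for $d$ correlated orbitals in the sudden approximation.
No mirror plane, model of the final state or calibration of the photon flux is
assumed. Three results are obtained:
(1) Under an explicit nondegeneracy condition, the lineshapes for $2d^3+1$
generic final states fix the matrix spectral function up to a constant change
of basis.
(2) This gives a necessary and sufficient criterion for the data at
$\pm{\bf k}$ to have a time-reversal invariant explanation.
(3) With orbital-dependent damping the criterion detects both loop-current
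states proposed for the cuprates, including the one with a symmetric
dispersion. At $(\pi,0)$ itself, the spectra of the state $\Theta_{II}$ always
have a time-reversal invariant explanation.
\end{abstract}

\maketitle

Circularly polarized ARPES was proposed as a probe of loop currents in the
pseudogap phase \cite{VARMA,SIMONVARMA}. One looks for a difference $D$ between
the two helicities that survives when photon and electron both lie in a mirror
plane of the lattice. Such a signal was reported near $(\pi,0)$ in Bi2212
\cite{KAMINSKI} and was not found in the Pb-doped compound \cite{BORISENKO}.
Examining the second experiment, Campuzano, Kaminski and Varma \cite{CKV} argued
that the positions of the extrema of $D({\bf k})$ say nothing about
time-reversal, and that absolute intensities are indispensable.

The mirror criterion has since been extended to weakly broken mirror planes
\cite{VARMA06} and applied to other materials \cite{OTHERS}. Its weakness is that
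it tests a reflection. The superstructure \cite{ARMITAGE} and the effect of
distortions on the final state \cite{ARPIAINEN} have been offered as other
sources of the signal, and both proposals are contested \cite{VARMA06,NORMAN}.
Nor can one simply compare $D$ at ${\bf k}$ and $-{\bf k}$, because the two
final states are not related by time-reversal \cite{KRASOVSKII}. Full
polarization analysis has been used to reconstruct Bloch states with the help of
modeled matrix elements \cite{SCHULER}, and to obtain band topology together
with a probe-dependent band geometry \cite{HUANG}. Here we show that the
dependence on binding energy allows the final states and the fluxes to be
eliminated altogether, and we determine exactly what information on
time-reversal remains.

The measurement is as follows. Fix the kinetic energy and direction of the
outgoing electron, and hence its final state, and scan the photon energy. Let
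$A({\bf k},\omega)$ be the exact $d\times d$ spectral function of the orbitals
that contribute, summed over spin. At the $i$th binding energy the experiment
sees the positive semidefinite matrix
\begin{equation}
A_i({\bf k})=\int d\omega\, r_i(\omega)f(\omega)A({\bf k},\omega),
\qquad i=1,\dots,N,
\end{equation}
where $f$ is the Fermi function and $r_i\geq0$ the resolution function. We write
$A$ for the list $(A_1,\dots,A_N)$. For a polarization $e$, a row vector with two
components, the count rate is
\begin{equation}
g\; e\rho_i e^\dagger,\qquad \rho_i=BA_iB^\dagger .
\label{rate}
\end{equation}
The complex $2\times d$ matrix $B$ contains the dipole amplitudes, with all
scattering and absorption of the photoelectron. The positive number $g$ is the
flux times the detector efficiency. Six polarizations are used: horizontal,
vertical, $\pm45^\circ$, and the two helicities. The scan is repeated for $J$
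final states, with matrices $B_1,\dots,B_J$.

Equation (\ref{rate}) assumes the sudden approximation, spin-independent final
states and a single domain. We also take $B$ and $g$ to be constant along a scan,
once any known dependence on photon energy has been divided out. Otherwise they
are unknown, and $g$ may differ for every polarization and every final state. The
interactions among the $d$ orbitals are arbitrary. For real orbitals,
time-reversal conjugates the matrix elements in the Lehmann representation, so
that in an invariant state
\begin{equation}
A_i(-{\bf k})=A_i({\bf k})^T .
\label{TR}
\end{equation}

It is essential that time-reversal puts no restriction on the $B_j$, as a simple
model shows. Couple $2J$ levels, with distinct real energies $\eta_l$ and a common
absorption width $\gamma>0$, to the vacuum with equal real amplitudes. At energy
$E$ the scattering state has amplitude $\chi(E)/(E-\eta_l+i\gamma)$ on level $l$,
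where $\chi\neq0$ is common to all levels. Let $V_l$ and $V_l^*$ be the dipole
couplings of the levels to the orbitals at ${\bf k}$ and $-{\bf k}$, as
time-reversal requires. Prescribed amplitudes $B_j^\pm$ at $\pm{\bf k}$ and at
distinct energies $E_j$ result if
\begin{equation}
\sum_l\frac{V_l}{E_j-\eta_l+i\gamma}=\frac{B_j^+}{\chi(E_j)},\qquad
\sum_l\frac{V_l}{E_j-\eta_l-i\gamma}=\Big(\frac{B_j^-}{\chi(E_j)}\Big)^{\!*}.
\end{equation}
The coefficients form an invertible Cauchy matrix, so there is always a
solution. If $B_j^+=B_j^-$, as when ${\bf k}$ and $-{\bf k}$ are equivalent, it
is real.

We therefore call any choice of positive semidefinite $A'_i$, amplitudes $B'_j$
and fluxes $g'$ that reproduces the count rates an {\it explanation} of the data.
It is {\it invariant} if $A'$ obeys Eq.~(\ref{TR}). Two lists are
{\it congruent}, $A'\sim A$, if $A'_i=XA_iX^\dagger$ for all $i$ with one
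invertible $X$. Congruent lists cannot be told apart, since $X$ can be absorbed
in the $B_j$.

One condition on the sample is needed. For a row $b$ of $d$ amplitudes, the
lineshape is $\ell(b)=(bA_ib^\dagger)_{i=1}^N$. Call $A$ {\it resolving} if, at
some $b\neq0$, the only variation that leaves $\ell$ unchanged to first order is
the overall phase, $\delta b\in i\mathbb{R}\,b$. Equivalently, $d\ell$ has real
rank $2d-1$ there. The same then holds for generic $b$. Throughout,
``generic'' means outside the zero set of a nonzero polynomial in the real and
imaginary parts of the amplitudes, and $d\geq2$. The results are the following.

\medskip
{\it (I) Let $A$ be resolving and $J>2d^3$. For generic $B_1,\dots,B_J$ and any
fluxes, every explanation with at most $d$ orbitals has $A'\sim A$.}

\medskip
{\it (II) Let $A({\bf k})$ and $A(-{\bf k})$ be resolving. Use more than $2d^3$
generic final states at ${\bf k}$ and at least one at $-{\bf k}$. The data have an
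invariant explanation with at most $d$ orbitals if and only if}
\begin{equation}
A(-{\bf k})\sim A({\bf k})^T .
\label{crit}
\end{equation}
{\it If ${\bf k}$ and $-{\bf k}$ are equivalent, the condition is instead that
$A({\bf k})$ be congruent to a list of real matrices. In both cases the ``if''
part holds for all $A$ and all final states.}
\medskip

Statement (I) is in the spirit of self-consistent tomography \cite{STARK}, where
states and measurements are both unknown. It does not require the $A_i$ to span
all Hermitian matrices, which they do not in the models treated below. It is also
related to the theorem that an irreducible list of matrices is determined by its
matrix ranges of all orders \cite{ARVESON}. An experiment at fixed incidence
supplies only $2\times2$ compressions, and we first prove that these suffice.
Call a polynomial in the entries of $\rho_1,\dots,\rho_N$ a {\it relation} of
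$A$ if it vanishes on $(BA_iB^\dagger)_i$ for every $B$.

\medskip
{\it Lemma. Let $A$ be resolving and let $A'$ be any list of $N$ positive
semidefinite $d\times d$ matrices. If every relation of $A'$ is a relation of
$A$, then $A'\sim A$.}
\medskip

A polynomial in $B$ and $B^\dagger$ vanishes identically only if it does so with
$B^\dagger$ replaced by an independent $d\times2$ matrix $C$. The relations of $A$
thus define the Zariski closure $Y$ of the image of $\Phi(B,C)=(BA_iC)_i$. This is
an irreducible complex variety. With primes for the objects built from $A'$, the
hypothesis reads $Y\subset Y'$.

Let $b_1,b_2$ be the rows of $B$, let $c_1,c_2$ be the columns of $C$, and put
$\mu(b,c)=(bA_ic)_i$. Then $\Phi$ consists of the four vectors $\mu(b_s,c_t)$.
Call a pair $(b,c)$ of nonzero vectors {\it regular} if the kernel of $d\mu$ there
is spanned by $(b,-c)$. At a regular pair the linear maps $\mu(\cdot,c)$ and
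$\mu(b,\cdot)$ are injective. The complexification of $d\ell$ at $b$ is $d\mu$ at
$(b,b^\dagger)$, so generic pairs are regular.

When all four pairs $(b_s,c_t)$ are regular, the kernel of $d\Phi$ is spanned by
$(B,-C)$. Hence $\dim Y=4d-1$. The same direction is null for $d\Phi'$, so
$\dim Y'\leq4d-1$ and therefore $Y=Y'$. Projecting on the entries $s=t=1$, we see
that the images of $\mu$ and $\mu'$ have the same closure, of dimension $2d-1$.
Generic pairs are thus regular for $\mu'$ as well.

A generic point of $Y$ is smooth and has preimages under $\Phi$ and $\Phi'$ at
which all pairs are regular. There both maps are submersions onto $Y$. Composing
$\Phi$ with a local section of $\Phi'$ gives holomorphic functions $b'_s,c'_t$ of
$(b_1,b_2,c_1,c_2)$, on a product of four small balls, such that
\begin{equation}
\mu(b_s,c_t)=\mu'(b'_s,c'_t),\qquad s,t=1,2,
\end{equation}
with all pairs regular. Vary just one of $b_2,c_1,c_2$. Then $\mu(b_1,c_t)$ stays
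fixed for at least one $t$, and by regularity $b'_1$ changes only by a factor. The
direction of $b'_1$ therefore depends on $b_1$ alone. Likewise the direction of
$c'_1$ depends on $c_1$ alone. This is the step that uses the interference of the
two polarizations. On a product of two balls we now have
\begin{equation}
\mu(b,c)=\lambda(b,c)\,\mu'\big(F(b),G(c)\big),
\label{sep}
\end{equation}
with a nonzero scalar $\lambda$ and with $(F(b),G(c))$ regular.

Fix $c_0$ in its ball. By Eq.~(\ref{sep}), $\mu(b,c_0)$ lies in the image of
$\mu'(\cdot,G(c_0))$ for an open set of $b$, and so for all $b$. Both maps are
injective, so $\mu(b,c_0)=\mu'(bP,G(c_0))$ with $P$ invertible, and
$F(b)\propto bP$. In the same way $G(c)\propto Qc$ with $Q$ invertible. Thus
$\mu(b,c)$ is proportional to $\mu'(bP,Qc)$. Two injective linear maps that are
proportional at each point of an open set differ by a constant factor, because a
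matrix with an open set of eigenvectors is scalar. The factor here therefore
depends on neither $b$ nor $c$. Absorbing it in $P$ gives $A_i=PA'_iQ$.

Finally, $\sum_iA_i$ is positive definite, since a null vector would be null for
each $A_i$ and would contradict the injectivity of $\mu(\cdot,c)$. The same holds
for $A'$. By congruences make both sums equal to $1$. Then $Q=P^{-1}$. The adjoint
of $A_i=PA'_iP^{-1}$ shows that $P^\dagger P$ commutes with every $A'_i$. Hence
$A_i=UA'_iU^\dagger$ with the unitary $U=P(P^\dagger P)^{-1/2}$. This proves the
Lemma.

We turn to (I), and first dispose of the fluxes. Let $I_H,I_V,I_\pm,I_R,I_L$ be the
six lineshapes $(e\rho_ie^\dagger)_i\in\mathbb{R}^N$ for one final state. They obey
\begin{equation}
I_H+I_V=I_R+I_L=I_++I_- .
\label{flux}
\end{equation}
For generic $B$ the three vectors $\rho_{11},\rho_{22},{\rm Im}\,\rho_{21}$ are
linearly independent. It is enough to give one example. Take $b_1$ where $d\ell$
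has rank $2d-1$, take $v\notin\mathbb{C}b_1$, and put
$u=(vA_ib_1^\dagger)_i$. The vectors $\ell(b_1)$, ${\rm Re}\,u$, ${\rm Im}\,u$
are independent, being multiples of the derivatives of $\ell$ along $b_1$, $v$,
$iv$. For $b_2=b_1+\epsilon v$ we have
$\rho_{22}-\rho_{11}=2\epsilon\,{\rm Re}\,u+O(\epsilon^2)$ and
${\rm Im}\,\rho_{21}=\epsilon\,{\rm Im}\,u$, which gives the example for small
$\epsilon$. Replacing $b_2$ by $ib_2$ gives the same conclusion with
${\rm Re}\,\rho_{21}$.

It follows that the first equality in Eq.~(\ref{flux}) is the only linear
dependence among $I_H,I_V,I_R,I_L$, and similarly for $I_H,I_V,I_+,I_-$. The
coefficients of the corresponding dependences among the {\it raw} curves are then
the inverse fluxes, up to sign and a common factor. In particular the ratio of the
fluxes of the two helicities is measured by the lineshapes themselves. Any
explanation must use the true ratios. After its $B'_j$ are rescaled, it satisfies
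$B'_jA'_iB_j'^\dagger=B_jA_iB_j^\dagger$ for all $i,j$.

Next we count parameters, in the manner of Ref.~\cite{SONTAG}. Pad $A'$ with
zeros to size $d$, and suppose first that $N\leq2d$. The possible $A'$ form a
semialgebraic set of dimension at most $2d^3$. If $A'\not\sim A$, the Lemma
provides a relation of $A'$ that is not a relation of $A$. The $B$ whose spectra
$A'$ can reproduce then lie in a hypersurface of $\mathbb{R}^{4d}$. Consider the
set of all $(A',B_1,\dots,B_J)$ such that $A'\not\sim A$ and $A'$ reproduces all
$J$ spectra. It is semialgebraic by the Tarski--Seidenberg theorem, and its
dimension is at most
\begin{equation}
2d^3+J(4d-1)<4dJ .
\end{equation}
Its projection on $(B_1,\dots,B_J)$ also has dimension less than $4dJ$, and so lies
in the zero set of a nonzero polynomial \cite{BCR}.

If $N>2d$, select $2d-1$ energies on which $A$ is already resolving, and adjoin
each of the other energies in turn. For generic $B_j$, the argument just given
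yields a congruence on each of these finitely many sets. Two of the congruences
differ by a matrix $W$ with $WA_iW^\dagger=A_i$ at the selected energies.
Normalize the sum of those $A_i$ to $1$. Then $W$ is unitary and commutes with
them. If $W$ were not scalar it would have a spectral projector $\Pi\neq0,1$, and
$\delta b=ib\Pi$ would be a second null direction of the selected lineshape at
generic $b$. So the congruences agree up to phases, and (I) is proved.

For (II), suppose $A(-{\bf k})=XA({\bf k})^TX^\dagger$. Using $A({\bf k})^T$ at
$-{\bf k}$, with amplitudes $BX$ in place of $B$, gives an invariant explanation.
Conversely, an invariant explanation has $A'({\bf k})\sim A({\bf k})$ by (I). The
calibrated spectra at $-{\bf k}$ must then satisfy every relation of
$A({\bf k})^T$. If Eq.~(\ref{crit}) fails, the Lemma shows that one of these is not
a relation of $A(-{\bf k})$, and a generic final state at $-{\bf k}$ violates it.
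When ${\bf k}$ and $-{\bf k}$ are equivalent, Eq.~(\ref{TR}) says that $A'$ is
real, and the assertion follows directly from (I). This proves (II).

Both statements tolerate small errors. Any explanation can be normalized to
$\sum_iA'_i=1$, with zero amplitudes on unused orbitals. Then
$B'_jB_j'^\dagger=\sum_i\rho_i$ is bounded by the data. By compactness, the
calibrated data that have an invariant explanation with $d$ orbitals form a closed
set. The calibration is continuous near generic data. So when Eq.~(\ref{crit})
fails, the best invariant fit has a strictly positive residual, and error bars
smaller than that residual exclude time-reversal invariance.

The number $d$ need not be known in advance. Transposing $\rho$ exchanges the two
helicities, and $(BA^TB^\dagger)^T=B^*A(B^*)^\dagger$. Equation (\ref{TR})
therefore implies, for any $d$:
\begin{quote}
{\it Every relation among the spectra at ${\bf k}$ holds at $-{\bf k}$ with the
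helicities exchanged.}
\end{quote}
For resolving $A$, the Lemma shows that this is equivalent to Eq.~(\ref{crit}).
The relations up to a given degree are found by linear algebra, since each
generic final state lowers the dimension of the space of candidates until only
true relations are left. One cannot, however, give up both the bound on $d$ and
the generic final states. The list $A({\bf k})\oplus A(-{\bf k})^T$ and its
transpose explain any data, provided the final states at ${\bf k}$ are blind to
the second block and those at $-{\bf k}$ to the first.

For $d=2$ there is also a test in closed form, akin to the determinant witnesses of
Ref.~\cite{BOWLES}. Let $M({\bf k})$ be the $4\times4$ table of raw count rates
for one final state, four energies and four polarizations. Use the same
polarizations and energies at $-{\bf k}$. On Hermitian $2\times2$ matrices the map
$A\mapsto BAB^\dagger$ has determinant $|\det B|^4$, and transposition has
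determinant $-1$. The fluxes multiply $\det M$ by a positive number. Hence
time-reversal invariance requires
\begin{equation}
\det M({\bf k})\,\det M(-{\bf k})\leq0 ,
\end{equation}
for all final states, even if the polarizations are impure and unknown.

We now show that the resolving condition is met in a standard model of broadened
bands. Let
\begin{equation}
A(\omega)=\frac{i}{2\pi}\Big[(\omega-K)^{-1}-(\omega-K^\dagger)^{-1}\Big],
\qquad K=H-i\Gamma,
\end{equation}
with $H$ Hermitian and the damping matrix $\Gamma$ positive definite. Take
$A_i=f(\omega_i)A(\omega_i)$ at $N\geq4d$ distinct energies with $f(\omega_i)>0$.

\medskip
{\it (III) If $K$ has distinct eigenvalues, and $H$ and $\Gamma$ have no common
invariant subspace other than $0$ and $\mathbb{C}^d$, then $A$ is resolving. Two
models of this form are congruent if and only if their pairs $(H,\Gamma)$ are
unitarily equivalent.}
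\medskip

Write $K=R\,{\rm diag}(z_n)R^{-1}$, and put $\Omega=(R^\dagger R)^{-1}$, $x=bR$,
$y=R^\dagger c$ and $w_{nm}=x_n\Omega_{nm}y_m$. Then
\begin{equation}
bA(\omega)c=\frac{i}{2\pi}\Big[\sum_n\frac{\sum_mw_{nm}}{\omega-z_n}
-\sum_m\frac{\sum_nw_{nm}}{\omega-z_m^*}\Big].
\end{equation}
The $2d$ pole functions are independent on the sampled energies. So $d\mu$ has the
rank of the differential of the row and column sums of $w$. Put
$\delta x_n=\alpha_nx_n$ and $\delta y_m=-\beta_my_m$. Up to the sign of the column
sums, this differential is the Laplacian of the bipartite graph that joins row $n$
to column $m$ with weight $w_{nm}$. By the matrix-tree theorem, its principal minors
of order $2d-1$ equal the sum over spanning trees of the products of the weights.

The graph is connected. Otherwise, since $\Omega_{nn}>0$, the matrix $\Omega$ would
be block diagonal after a permutation. The eigenvectors of $K$ would fall into two
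mutually orthogonal sets, whose spans would be invariant under $H$ and $\Gamma$.
Now choose $x_n=\zeta^n$ and $y_m=\zeta^{dm}$. All edges carry different powers of
$\zeta$, so exactly one spanning tree has the highest total power, and the minor is
a nonzero polynomial. It cannot vanish identically on $c=b^\dagger$, and $A$ is
resolving.

If $A'_i=XA_iX^\dagger$, the entries of $A'(\omega)-XA(\omega)X^\dagger$ are
rational functions with numerators of degree less than $4d$ and at least $4d$
zeros. They vanish identically. The poles in the lower half plane then give
$(\omega-K')^{-1}=X(\omega-K)^{-1}X^\dagger$, and large $\omega$ gives
$XX^\dagger=1$ and $K'=XKX^\dagger$. The converse is immediate, which proves (III).
The resolving property and the failure of Eq.~(\ref{crit}) are open conditions.
They persist under a sufficiently narrow resolution function and under small
frequency-dependent corrections to the self-energy.

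With this in hand we examine the two loop-current states \cite{SIMONVARMA,FISCHER}.
Label the Cu orbital by $0$ and the oxygen orbitals by $x,y$, with energies
$\epsilon_d$ and $\epsilon_p$. Put $s_\nu=\sin(k_\nu/2)$, $H_{xy}=4t's_xs_y$ and
$\Gamma={\rm diag}(\gamma_0,\gamma_x,\gamma_y)$, with $t,t'\neq0$. The currents are
represented by phases on the Cu--O bonds:
\begin{align}
\Theta_I:&\quad H_{0x}=2ts_xe^{i\phi},\quad H_{0y}=2ts_ye^{-i\phi},\\
\Theta_{II}:&\quad H_{0\nu}=2t\sin(k_\nu/2+\phi),\quad \nu=x,y .
\end{align}
The usual factors of $i$ absorbed in the oxygen orbitals amount to a congruence and
do not affect the criterion. We consider momenta where $K$ has distinct
eigenvalues, as it does for weak damping away from band crossings.

The state $\Theta_I$ preserves inversion, so the energies and widths of its bands
are the same at $\pm{\bf k}$. Suppose that the three $\gamma$'s are distinct and
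even in ${\bf k}$. Tetragonal symmetry allows this off the zone diagonals. For
$s_xs_y\neq0$, (III) applies. A unitary matrix that preserves $\Gamma$ is diagonal,
so the data determine
\begin{equation}
\tau({\bf k})=H_{0x}H_{xy}H_{y0}=16t^2t's_x^2s_y^2\,e^{2i\phi}.
\end{equation}
Equation (\ref{crit}) demands $\tau(-{\bf k})=\tau({\bf k})^*$, whereas here
$\tau(-{\bf k})=\tau({\bf k})$. The violation is thus detected whenever
$\sin2\phi\neq0$. The flux $2\phi$ through the Cu--O--O triangle is recovered with
its sign, without any knowledge of the matrix elements. The unequal damping is
needed: if $\gamma_x=\gamma_y$, a unitary change of the oxygen basis makes $H$
real, and $\Theta_I$ satisfies Eq.~(\ref{crit}).

For $\Theta_{II}$ constant widths $\gamma_x=\gamma_y\neq\gamma_0$ suffice. Then
(III) applies where $H_{xy}\neq0$ and $H_{0x}^2\neq H_{0y}^2$. A unitary matrix that
preserves $\Gamma$ does not mix Cu with O. The data therefore determine both
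$H_{xy}^2$ and $h=H_{0x}^2+H_{0y}^2$, and Eq.~(\ref{crit}) requires each to be even
in ${\bf k}$. But
\begin{equation}
h({\bf k})-h(-{\bf k})=4t^2\sin2\phi\,(\sin k_x+\sin k_y).
\label{asym}
\end{equation}
That $\Theta_{II}$ has an asymmetric dispersion is a known consequence of its
symmetry. What is added here is that the asymmetry can be extracted from
overlapping lines with arbitrary matrix elements. An error in the origin of
momentum cannot cancel it over a region of the zone. Indeed
$H_{xy}^2=4t'^2(1-\cos k_x)(1-\cos k_y)$ is even only about the time-reversal
invariant momenta, so the data locate the origin as well.

The ``if'' part of (II) also shows where the search must fail. The state
$\Theta_{II}$ is invariant under time-reversal combined with a rotation by $\pi$
about the surface normal. This antiunitary operation fixes ${\bf k}$ and squares to
$1$. For any interactions there is thus a basis in which all the $A_i({\bf k})$ are
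real. At $(\pi,0)$, where ${\bf k}$ and $-{\bf k}$ are equivalent, this is precisely
the condition in (II). {\it Any finite set of $\Theta_{II}$ spectra at $(\pi,0)$,
with circular and linear polarizations and with absolute intensities, has an
invariant explanation.} In the model above one may take real Cu--O hoppings
$t\cos\phi$ along $x$ and $t(1\pm\sin\phi)$ along $\pm y$. At $(\pi,0)$ this
Hamiltonian differs from that of $\Theta_{II}$ only by a factor $\pm i$ on the $y$
orbital, which the final state absorbs. Excluding such an explanation takes outside
information on the structure or on the final states. On the cut $(\pi,k_y)$, the
evidence intrinsic to photoemission lies on the flanks, where Eq.~(\ref{asym}) is
nonzero.

A similar limitation applies to any material whose self-energy is a multiple of the
identity and is even in ${\bf k}$. If the band energies at $\pm{\bf k}$ agree,
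$H(-{\bf k})$ is unitarily equivalent to $H({\bf k})^T$, and Eq.~(\ref{crit})
holds whatever the orbital moments and the size of $D$.

These results do not decide between the existing experiments, which were not done in
the way required here. The energy window must be wide enough for the lineshape to
depend on the amplitudes. If all polarizations give the same lineshape,
Eq.~(\ref{flux}) does not fix the fluxes, and the objection of Ref.~\cite{CKV}
stands. Symmetric geometries should be avoided, since selection rules make $B$
nongeneric. If $B$ is analytic in the kinetic energy and obeys no polynomial
identity, almost every choice of $J$ energies is generic. The number $2d^3+1$ is
sufficient but is not claimed to be the smallest, and we have not estimated the
counting statistics needed for a particular compound.

In conclusion, for resolving spectra and unknown generic final states,
Eq.~(\ref{crit}) is the whole of what polarized photoemission at $\pm{\bf k}$ can
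say about time-reversal. It can be tested from lineshapes without absolute
intensities, and a time-reversal invariant distortion of any symmetry satisfies it.
Both loop-current states can violate it, although $\Theta_{II}$ cannot do so at
$(\pi,0)$.

\end{document}
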